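\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}[1][Proof]
{\begin{trivlist}\item\noindent{\sc #1. }}{\hfill$\Box$\end{trivlist}}
\newcommand{\zt}{{\mathbb Z}^2}
\newcommand{\prob}{{\mathbb P}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A Short Proof of Slow Convergence\\ in Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Infect each site of an $L$ by $L$ square independently with probability
$p$, and then repeatedly infect every site that has two or more infected
neighbours. The threshold value of $p\log L$ for the infection to fill
the square tends to $\pi^2/18$, and Gravner and Holroyd showed that it
falls short of this limit by $\Omega((\log L)^{-1/2})$. We give a short
proof of their theorem. An infected square can grow into a larger one by
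spreading first East and then North, or first North and then East.
Inclusion--exclusion for these two events replaces the construction and
enumeration of disjoint growth histories.
\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Key words:} bootstrap percolation, metastability,
finite-size scaling, inclusion--exclusion}
\footnotetext{{\bf 2020 Mathematics Subject Classifications:} Primary
60K35; Secondary 82B43}}

\section{Introduction}

In {\bf standard bootstrap percolation} on $\zt$, infected sites stay
infected, and at each step every site with at least two infected nearest
neighbours joins them. Write $\langle S\rangle$ for the set of sites
that are ever infected when the initial set is $S$. Let $W\subseteq\zt$
contain each site independently with probability $p\in(0,1)$. A
rectangle $R$ is {\bf internally spanned} if $\langle W\cap R\rangle=R$.
We study
$$I(L)=I(L,p):=\prob\big(R(L)\text{ is internally spanned}\big),$$
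where $R(L):=\{1,\ldots,L\}^2$.

Aizenman and Lebowitz \cite{al} found that the relevant parameter is
$p\log L$, and Holroyd located the transition.

\begin{trivlist}\item
{\bf Theorem (sharp threshold, \cite{h})} {\em Put $\lambda:=\pi^2/18$,
and let $L\to\infty$ and $p\to0$. Then $I(L,p)$ tends to $1$ if
$\liminf p\log L>\lambda$, and to $0$ if $\limsup p\log L<\lambda$.}
\end{trivlist}

Simulations had suggested a threshold less than half as large (see
\cite{h}). Gravner and Holroyd gave a rigorous reason for such a
mismatch in the following result \cite[Theorem 1]{gh}. The purpose of
this note is to prove it more simply.

\begin{thm}[slow convergence]\label{slow}
For the standard model there is a constant $c>0$ such that $I(L,p)\to1$
whenever $L\to\infty$ and $p\to0$ with
$$p\log L>\lambda-\frac{c}{\sqrt{\log L}}.$$
\end{thm}

The only fact that we take from the literature without proof is the
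value of the definite integral \eqref{integral} below.

\subsubsection*{Remarks}

The proof in \cite{gh} interrupts diagonal growth with sideways
excursions. Each excursion is marked by two vacant rows and an occupied
site, so that different lists of excursions give disjoint events. One
then proves a double-gap estimate for events of unequal probabilities,
compares the cost of an excursion with that of diagonal growth, and
counts the lists. This scheme has been adapted to related models
\cite{bm,hart} and to higher dimensions \cite{u}. The proof below needs
none of these steps, and uses no correlation inequality.

More precise results are now known, by much longer arguments. Hartarsky
and Morris \cite{hm} proved that $(\log L)^{-1/2}$ is the true order of
the correction. Hartarsky and Teixeira \cite{ht} obtained an explicit
second-order constant by analysing a Markov chain of framed rectangles.
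Our $c$ is extremely small, and we make no attempt to improve it.

Several ingredients are borrowed. The insight that the correction comes
from deviations of size $p^{-1/2}$ in a droplet of size $p^{-1}$ is that
of \cite{gh}. Traversable rectangles, the functions $f,\beta,g$ and
Lemma \ref{cross} come from \cite{h}. So do the individual events in
Figure \ref{fig}: the event (iii), with steps of constant length, gives
the first-order bound in Section 4 of \cite{h}, and an event like (ii)
appears in its Section 5. Alternating crossings of varying lengths are
used in \cite{fa}. The passage from a droplet to the whole square goes
back to \cite{al}. What appears to be new is the use of the {\em union}
of the two routes (Lemma \ref{routes}), together with a choice of side
lengths for which convexity disposes of the discretization error.

\subsubsection*{Outline of Proof}

It suffices to improve the lower bound $\exp[-2\lambda/p]$ for the
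probability of a large droplet by a factor $\exp[c_0/\sqrt p]$. We grow
the droplet through squares of sides $K,4K,9K,\ldots$, where $K$ is a
large constant, and put $h\approx\sqrt{Kp}$. Going East and then North
at every step has probability at least $\exp[-2\lambda/p-2A/h]$, where
$A$ is an absolute constant.

Now allow either order at every step. This never lowers the probability
of a step, and it nearly doubles it when the two orders are unlikely to
succeed together. Given any $M$, we can choose $K$ so that this is the
case for all steps from the $(1/h)$-th to the $(M/h)$-th. Since $A$ does
not depend on $M$ or $K$, the gain exceeds the loss once $M$ is large.

\subsubsection*{Notation}

Let $R(a,b;c,d):=\{a,\ldots,c\}\times\{b,\ldots,d\}$. Sites of $W$ are
{\bf occupied}, and a set that misses $W$ is {\bf vacant}. Put
$q:=-\log(1-p)$, so that a set of $a$ sites is vacant with probability
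$e^{-aq}$. We have $q\geq p$, and $q/p\to1$ as $p\to0$.

For $0<u\leq1$, let $\beta(u):=\big(u+\sqrt{u(4-3u)}\big)/2$ be the
positive root of
\begin{equation}\label{root}
\beta^2=u\beta+u(1-u).
\end{equation}
This function is strictly concave, with $\beta(1)=1$ and $\beta'(1)=0$.
So on $(0,1)$ we have $\beta'>0$ and $\beta<1$, while \eqref{root} gives
$\beta(u)>u$. For $z>0$ put
$$f(z):=-\log(1-e^{-z}),\qquad g(z):=-\log\beta(1-e^{-z}).$$
Both functions are positive, with strictly negative derivatives. Both
are convex, each being minus the logarithm of a concave function. By
\cite[Proposition 5]{h},
\begin{equation}\label{integral}
\int_0^\infty g(z)\,dz=\frac{\pi^2}{18}=\lambda.
\end{equation}

\section{Slow Convergence}

Theorem \ref{slow} is a routine consequence of the next estimate.

\begin{prop}[droplets]\label{drop}
There are a positive integer $K$ and a constant $c_0>0$ such that, for
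all sufficiently small $p$ and all integers $n\geq1/p$,
$$I(Kn^2,p)\geq\exp\big[-2\lambda/p+c_0/\sqrt p\,\big].$$
\end{prop}

\begin{pf}[Proof of Theorem \ref{slow}]
Take $c=c_0\lambda/4$ and write $\ell=\log L$. As $I(L,p)$ is increasing
in $p$, we may suppose that $p\ell=\lambda-c/\sqrt\ell$. Then
$$2\lambda/p=2\ell+\tfrac12c_0\sqrt\ell+O(1)
\qquad\text{and}\qquad 1/p\geq\ell.$$
Let $B=K\lceil p^{-2}\rceil^2=\Theta(\ell^4)$. The square $R(L)$
contains $\lfloor L/B\rfloor^2$ disjoint squares of side $B$, and
Proposition \ref{drop} gives
$$\log\big(\lfloor L/B\rfloor^2I(B)\big)\geq
\tfrac12c_0\sqrt\ell-O(\log\ell)\to\infty.$$
By independence, with probability tending to $1$ one of these squares is
internally spanned. Also, with probability at least $1-2L^2e^{-pB}\to1$,
no horizontal or vertical segment of $B$ sites in $R(L)$ is vacant. An
infected rectangle infects the whole of any non-vacant row or column
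that runs along one of its sides. So if both events occur, the
internally spanned square grows, one line at a time, until it fills
$R(L)$.
\end{pf}

We turn to the growth of a droplet. As in \cite{h}, call a rectangle
{\bf East-traversable} if no two consecutive columns of it are vacant
and its rightmost column is not vacant. If the column of sites just to
the left of such a rectangle is infected, then the whole rectangle
becomes infected. Indeed, if its first column is not vacant, that column
fills. Otherwise the second column has an occupied site, whose left
neighbour becomes infected, and then both columns fill. Now repeat.
Define {\bf North-traversable} in the same way, using rows and the top
row.

Let $T_k(a)$ be the probability that a rectangle with $k$ columns of
height $a$ is East-traversable. It is increasing in $a$, since a
non-vacant column stays non-vacant when lengthened.

\begin{lemma}[crossing]\label{cross}
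For all positive integers $a$ and $k$,
$$e^{-kg(aq)-f(aq)}\leq T_k(a)\leq e^{-kg(aq)}.$$
\end{lemma}

\begin{pf}
With $u=1-e^{-aq}$, $\beta=\beta(u)$ and $T_k=T_k(a)$, the claim is that
$u\beta^k\leq T_k\leq\beta^k$. This holds for $T_0:=1$ and $T_1=u$. The
leftmost non-vacant column must be the first or the second, so
$T_k=uT_{k-1}+u(1-u)T_{k-2}$ for $k\geq2$. By \eqref{root}, both bounds
satisfy the same recursion, and the claim follows by induction.
\end{pf}

The next lemma is the source of the second-order term.

\begin{lemma}[two routes]\label{routes}
For positive integers $a<b$ and $k=b-a$,
$$I(b)\geq I(a)\,\big[\,2\,T_k(a)\,T_k(b)-T_k(a)^2\,\big].$$
\end{lemma}

\begin{figure}[t]
\centering
\begin{picture}(360,122)(0,-20)
\put(0,0){\framebox(100,100){}}
\put(0,65){\line(1,0){100}}
\put(65,0){\line(0,1){65}}
\put(32,32){\makebox(0,0){$R(a)$}}
\put(70,32){\vector(1,0){25}}
\put(50,70){\vector(0,1){25}}
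\put(50,-14){\makebox(0,0){(i) $E\cap N^+$}}
\put(130,0){\framebox(100,100){}}
\put(130,65){\line(1,0){65}}
\put(195,0){\line(0,1){100}}
\put(162,32){\makebox(0,0){$R(a)$}}
\put(200,50){\vector(1,0){25}}
\put(162,70){\vector(0,1){25}}
\put(180,-14){\makebox(0,0){(ii) $N\cap E^+$}}
\put(260,0){\framebox(100,100){}}
\put(260,65){\line(1,0){100}}
\put(325,0){\line(0,1){100}}
\put(292,32){\makebox(0,0){$R(a)$}}
\put(330,32){\vector(1,0){25}}
\put(292,70){\vector(0,1){25}}
\put(310,-14){\makebox(0,0){(iii) $E\cap N$}}
\end{picture}
\caption{The two routes from $R(a)$ to $R(b)$, and their intersection.
Arrows mark traversable rectangles. Each route can use occupied sites in
the top right corner, but the intersection cannot.}
\label{fig}
\end{figure}

\begin{pf}
Let $E$ and $E^+$ be the events that $R(a+1,1;b,a)$ and $R(a+1,1;b,b)$,
respectively, are East-traversable. Let $N$ and $N^+$ be the events that
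$R(1,a+1;a,b)$ and $R(1,a+1;b,b)$, respectively, are North-traversable.
See Figure \ref{fig}. If $R(a)$ is internally spanned and either
$E\cap N^+$ or $N\cap E^+$ occurs, then $R(b)$ is internally spanned.

Each of these two events concerns a pair of disjoint rectangles, and so
has probability $T_k(a)T_k(b)$. Since $E\subseteq E^+$ and
$N\subseteq N^+$, their intersection is $E\cap N$, which has probability
$T_k(a)^2$. Their union therefore has probability
$2T_k(a)T_k(b)-T_k(a)^2$, and it is independent of $W\cap R(a)$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{drop}]
Fix the constants
$$A:=\int_0^\infty f(x^2)\,dx,\qquad M:=6A+4,\qquad
K:=\big\lceil 1/|g'(M^2)|\big\rceil.$$
Here $A<\infty$, because $f(x^2)$ is asymptotic to $2\log(1/x)$ at $0$
and to $e^{-x^2}$ at $\infty$. Put $h:=\sqrt{Kq}$ and, for $j\geq0$,
$$a_j:=Kj^2,\qquad k_j:=a_{j+1}-a_j=K(2j+1),\qquad z_j:=a_jq=(jh)^2.$$
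An occupied diagonal spans a square, so $I(a_1)\geq p^K$. Repeated use
of Lemma \ref{routes} now gives
\begin{equation}\label{product}
I(a_n)\geq p^K\;\prod_{j=1}^{n-1}T_{k_j}(a_j)\,T_{k_j}(a_{j+1})\;
\prod_{j=1}^{n-1}(2-r_j),
\end{equation}
where $r_j:=T_{k_j}(a_j)/T_{k_j}(a_{j+1})\leq1$.

The first product is the probability of a single route. Apply Lemma
\ref{cross} and collect the terms involving each $z_j$. Since
$k_{j-1}+k_j=4Kj$ and $f,g>0$, minus the logarithm of this product is at
most
$$\sum_{j\geq1}4Kj\,g(z_j)+2\sum_{j\geq1}f(z_j).$$
The interval $[j(j-1)h^2,\,j(j+1)h^2]$ has midpoint $z_j$ and length
$2Kjq$, so by convexity the integral of $g$ over it is at least
$2Kjq\,g(z_j)$. These intervals tile $[0,\infty)$. Using
\eqref{integral} for the first sum, and the fact that $f(x^2)$ decreases
in $x$ for the second, we get
\begin{equation}\label{cost}
\sum_{j\geq1}4Kj\,g(z_j)+2\sum_{j\geq1}f(z_j)\leq
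\frac{2\lambda}{q}+\frac{2A}{h}.
\end{equation}

In the second product every factor is at least $1$. Consider the
integers $j$ with $1/h\leq j\leq M/h-1$. There are at least $(M-1)/h-2$
of them, and for small $p$ they are all less than $n$, since
$M/h\leq M/\sqrt p\leq1/p$. For such $j$ we have
$1\leq z_j<z_{j+1}\leq M^2$. By convexity $-g'\geq1/K$ on $(0,M^2]$, and
hence
$$k_j\big[g(z_j)-g(z_{j+1})\big]\geq k_j^2\,q/K=(2j+1)^2h^2\geq4.$$
Lemma \ref{cross} then gives $r_j\leq e^{f(1)-4}<1/2$, so that
$\log(2-r_j)>1/3$. By the choice of $M$,
\begin{equation}\label{gain}
\sum_{j=1}^{n-1}\log(2-r_j)\geq\frac13\Big(\frac{M-1}{h}-2\Big)
\geq\frac{2A+1}{h}-1.
\end{equation}

Substituting \eqref{cost} and \eqref{gain} into \eqref{product}, we
conclude that
$$\log I(Kn^2)\geq-\frac{2\lambda}{q}+\frac{1}{\sqrt{Kq}}
-K\log\frac1p-1.$$
Since $q\geq p$ and $q/p\to1$, the proposition holds with
$c_0=1/(2\sqrt K)$.
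\end{pf}

\section*{Open Problems}

\begin{enumerate}
\item Lemma \ref{routes} uses only two routes, both anchored at the same
corner. How close to the constant of \cite{ht} can one get by
inclusion--exclusion over a few more?
\item Does comparing the orders in which a cube extends its faces give a
short proof of the higher-dimensional bound of \cite{u}?
\item Is there a similarly short proof of the complementary bound of
\cite{hm}?
\end{enumerate}

\end{document}
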